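\documentclass[twocolumn,aps,pra]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title{Entropy production after a local quench at any temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two thermal reservoirs that are briefly joined by a weak contact change both their energies and their von Neumann entropies. For free fermions, perturbation theory has linked the decoupling work to the entropy by $W\simeq 2T\Delta S$, above a temperature that decreases with the particle number. We determine the entropy change for arbitrary reservoirs, interacting or not, at every temperature including zero, with rigorous errors that do not depend on the size. If $g$ is the time-integrated strength of the contact, a transition depositing energy $\omega$ contributes $\min\{\omega/T,\ln(1/g^2)\}$ to the entropy. The total is correct to within $4g^2$, and this order of the error is optimal. The result proves the work-to-entropy relation for interacting systems and identifies exactly where it fails. For Fermi gases the threshold is $T^*=\varepsilon_{\rm F}/\ln(1/g^2)$, independent of the particle number. We find the full crossover below $T^*$ and show that the entropy outgrows the heat on both sides of it.
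\end{abstract}

\maketitle

{\it Introduction.---} Cold Fermi gases can be shaped into two isolated reservoirs with a controllable channel between them \cite{Krinner}, and their dynamics can be resolved on the scale of the Fermi time $1/\varepsilon_{\rm F}$ \cite{Cetina}. This makes it natural to ask how correlations form just after the channel opens. At zero temperature, the entanglement entropy of free fermions follows from the statistics of the transferred charge \cite{Klich}. At finite temperature, Gnezdilov {\it et al.} \cite{Gnezdilov} proposed to read the entropy from the energy. They coupled two free Fermi gases for a time $\tau\lesssim1/\varepsilon_{\rm F}$ and found that the work needed to separate them is
\begin{equation}
W\simeq 2T\Delta S, \label{old}
\end{equation}
where $\Delta S$ is the entropy gained by either gas. Their expansion requires $T\gtrsim\varepsilon_{\rm F}/\ln N$ for $N$ particles. They anticipated that Eq.~(\ref{old}) survives interactions. Exact diagonalization of small systems supports this \cite{Ohanesjan}, and an early rise of the energy is known in other models \cite{Almheiri}.

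General theory describes two limits. For a fixed state of full rank, the entropy changes to first order as $\Delta E/T$ \cite{Blanco}, but the remainder of this expansion involves the inverse eigenvalues of the state. For a pure state, a coupling of strength $g$ generates an entropy of order $g^2\ln(1/g^2)$ \cite{Dadras}. Reference~\cite{Grace} develops both expansions for a fixed state. A large cold reservoir fits neither, because its eigenvalues are nonzero but arbitrarily small. Bounds on entangling rates \cite{Bravyi,Acoleyen,Stottmeister} are independent of the size, but they give only $|\Delta S|=O(g)$. What, then, is the entropy produced in a macroscopic reservoir, and when does the work measure it?

In this paper we answer both questions for any pair of reservoirs joined by a weak bounded contact. We express the entropy change through the statistics of the absorbed energy, with an error that is uniform in temperature and size. We then derive the range of Eq.~(\ref{old}) and apply the result to the Fermi gases of Ref.~\cite{Gnezdilov}.

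{\it Thermal states joined by a weak contact.---} Let $A$ and $B$ have Hilbert spaces of any finite dimension and arbitrary Hamiltonians $H_A$ and $H_B$. They start in the product $\rho_A\otimes\rho_B$ of Gibbs states at temperatures $T_\alpha=1/\beta_\alpha$, with $\hbar=k_{\rm B}=1$. During $0\le t\le\tau$ they interact through
\begin{equation}
V(t)=\sum_j\lambda_j(t)\,A_j\otimes B_j ,
\end{equation}
where the $\lambda_j$ are real and $A_j,B_j$ are Hermitian with norms at most one. We assume that the contact exerts no mean field,
\begin{equation}
\Tr_A[\rho_AV(t)]=0,\qquad \Tr_B[\rho_BV(t)]=0, \label{mean}
\end{equation}
which is automatic for fermion tunneling. We fix a number $g>0$ such that
\begin{equation}
\sum_j\int_0^\tau\!|\lambda_j(t)|\,dt\le g\le\frac1{10},\qquad L\equiv\ln\frac1{g^2}. \label{g}
\end{equation}

Let $\Delta E_\alpha$ and $\Delta S_\alpha$ be the changes in the energy and von Neumann entropy of reservoir $\alpha$. The work is $W=\Delta E_A+\Delta E_B$. Since the total entropy is conserved, the final mutual information is $I=\Delta S_A+\Delta S_B$. One also has the standard identity \cite{ELV,Gnezdilov}
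\begin{equation}
\beta_A\Delta E_A-\Delta S_A=D_A\ge0, \label{first}
\end{equation}
where $D_A$ is the relative entropy of the final state of $A$ with respect to $\rho_A$.

Let $U$ be the evolution operator in the interaction picture, and let $U_1=-i\int_0^\tau V_I(t)dt$ be its first-order term. Denote the eigenstates of $H_A$ by $|n\rangle$, with energies $E_n$ and thermal weights $\rho_n$. Measuring $H_A$ before and after the quench \cite{EHM} gives a distribution $P_A$ of the absorbed energy $\omega$. For any function $F$,
\begin{equation}
\int\! F\,dP_A=\sum_{m,n}\rho_nF(E_m-E_n)\Tr_B[\rho_BU_{mn}^\dag U_{mn}],
\end{equation}
where $U_{mn}=\langle m|U|n\rangle$ acts on $B$. Replacing $U$ by $U_1$ defines the golden-rule measure $\Gamma_A$. It has total weight at most $g^2$ and involves only equilibrium two-point functions.

Our main result, proved in Appendix~\ref{app:main}, is
\begin{gather}
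-4Lg^3\le\Delta S_A-\!\int\! f(\beta_A\omega)\,dP_A\le 2g^2+4Lg^3, \label{main}\\
f(x)=\ln\frac{1+g^2}{e^{-x}+g^2}. \label{f}
\end{gather}
The same inequalities hold with $\Gamma_A$ in place of $P_A$, and for $B$ in place of $A$. They need no assumption beyond Eqs.~(\ref{mean}) and (\ref{g}). At $T_A=0$ they hold with $f(\beta_A\omega)$ understood as its limit.

Since $-\ln2\le f(x)-\min\{x,L\}\le g^2$ and $4Lg<1.85$, Eq.~(\ref{main}) implies
\begin{equation}
\Big|\Delta S_A-\int\min\Big\{\frac{\omega}{T_A},L\Big\}\,d\Gamma_A(\omega)\Big|\le4g^2 . \label{min}
\end{equation}
This law has a simple interpretation. A transition carries a weight of order $g^2\rho_n$ to levels whose thermal weight is $e^{-\beta_A\omega}\rho_n$. If the thermal weight is larger, the transition perturbs it slightly and adds the Clausius entropy $\omega/T_A$. Otherwise the levels are effectively empty, and the transition adds only its own information content $L$. The substance of Eq.~(\ref{main}) is that the coherences among exponentially many levels cannot change this count by more than $O(g^2)$.

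No formula based on $\Gamma_A$ can reduce the error to $o(g^2)$. To see this, let each reservoir consist of two qubits with gap $\Delta$ at zero temperature. Compare the contacts $\lambda(X_1X_1'+X_2X_2')/2$ and $\lambda X_1X_1'/\sqrt2$, where $X$ and $X'$ are Pauli matrices of $A$ and $B$. Both satisfy Eq.~(\ref{g}) with $g=\lambda\tau$. Both have the same $\Gamma_A$, with weight $q=\frac12g^2\sinc^2(\Delta\tau)$ at $\omega=\Delta$, where $\sinc y=\sin y/y$. The first shares this weight between two Schmidt vectors and the second does not, so their entropies differ by $q\ln2+O(Lg^4)$.

{\it When work measures correlations.---} We now take $T_A=T_B=T>0$ and suppose that
\begin{equation}
\|[H_A,A_j]\|\le\Lambda,\qquad\|[H_B,B_j]\|\le\Lambda. \label{local}
\end{equation}
For a local contact between lattice systems with bounded short-range interactions, $\Lambda$ is independent of the size. Combining the lower bound in Eq.~(\ref{main}) with Eq.~(\ref{first}), we obtain (Appendix~\ref{app:work})
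\begin{equation}
0\le W-TI\le\frac{4g^2\Lambda^2}{TL}+10\,TLg^3 . \label{WI}
\end{equation}
At any fixed $T>0$ the right side is $o(g^2)$ as $g\to0$, uniformly in the size. Thus $W=TI$ at order $g^2$, however strong the interactions inside the reservoirs are. For symmetric reservoirs this is Eq.~(\ref{old}).

The corrections can be much smaller. In terms of $M=\max_j\|\rho_A^{-1/4}A_j\rho_A^{1/4}\|$, we show in the same Appendix that
\begin{equation}
D_A\le\big(e^{2gM}-1-2gM\big)^2, \label{quartic}
\end{equation}
which is of order $g^4$ whenever $M$ stays bounded.

At lower temperatures Eq.~(\ref{min}) gives the deficit itself. With $(y)_+=\max\{y,0\}$,
\begin{align}
\Big|W-TI-\!\sum_{\alpha=A,B}\int(\omega-TL)_+\,d\Gamma_\alpha\Big|\nonumber\\
\le8Tg^2+3\Lambda g^3. \label{deficit}
\end{align}
If $g\to0$ with $TL$ and $\Lambda$ fixed, the right side is $o(g^2)$. Hence $W=TI$ holds at order $g^2$ {\it if and only if} the golden-rule transitions with $\omega>TL$ have weight $o(g^2)$, each weighted by its excess energy $\omega-TL$.

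{\it Application to Fermi gases.---} Following Ref.~\cite{Gnezdilov}, consider two gases of spinless free fermions with a constant density of states $\nu$ in the band $|\xi|\le\varepsilon_{\rm F}$. They are coupled for a time $\tau$ by $\lambda a^\dag(0)b(0)+{\rm h.c.}$, with transmission ${\cal T}=(2\pi\nu|\lambda|)^2$. In Appendix~\ref{app:fermi} we show that one may take $\Lambda=\varepsilon_{\rm F}$ and
\begin{equation}
g=\frac{\sqrt{\cal T}\,\varepsilon_{\rm F}\tau}{\pi},\qquad T^*\equiv\frac{\varepsilon_{\rm F}}{L}=\frac{\varepsilon_{\rm F}}{\ln[\pi^2/({\cal T}\varepsilon_{\rm F}^2\tau^2)]}. \label{Tstar}
\end{equation}
We take the thermodynamic limit first and set $\theta=T/T^*$. For equal temperatures $0\le T\le\varepsilon_{\rm F}$, Eq.~(\ref{min}) becomes
\begin{gather}
\Delta S=\frac{g^2L}{2}\int_0^1\!\min\Big\{\frac y\theta,1\Big\}w(y)\,dy+O(g^2), \label{SF}\\
w(y)=\int_0^1\!\sinc^2\frac{(y+y')\varepsilon_{\rm F}\tau}{2}\,dy'.
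\end{gather}
Here and below, the implied constants depend at most on $\varepsilon_{\rm F}\tau$. Dividing by the work gives
\begin{gather}
\frac{2T\Delta S}{W}=R(\theta)+O\Big(\frac{T}{\varepsilon_{\rm F}}+g\Big), \label{ratio}\\
R(\theta)=\frac{\int_0^1\min\{y,\theta\}\,w(y)\,dy}{\int_0^1y\,w(y)\,dy}.
\end{gather}
Because $w>0$, we have $R=1$ for $\theta\ge1$ and $R<1$ for $\theta<1$. The threshold $T^*$ is therefore sharp in the limit $g\to0$ at fixed $\theta$. For $\varepsilon_{\rm F}\tau\to0$ one has $w\to1$, and the crossover takes the closed form
\begin{equation}
R(\theta)=\begin{cases}2\theta-\theta^2,&\theta\le1,\\ 1,&\theta\ge1.\end{cases}
\end{equation}
The leading entropy is then $g^2\varepsilon_{\rm F}/(4T)$ above $T^*$ and $\frac12g^2L(1-\theta/2)$ below it. The second expression removes the $1/T$ divergence of Eq.~(\ref{old}) and joins the entanglement entropy at $T=0$.

The relative entropy changes its scaling at the same point. For fixed $\theta>1$, Eq.~(\ref{quartic}) gives $D_A=O(g^{4-2/\theta})$. For fixed $0<\theta<1$, it is of order $g^2L$, comparable to the entropy itself.

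These results correct one conclusion of Ref.~\cite{Gnezdilov}. There the relative entropy is suppressed by $1/N$, so that the threshold $\varepsilon_{\rm F}/\ln N$ vanishes for large reservoirs. Equation~(\ref{Tstar}) contains no $N$. The difference arises because Ref.~\cite{Gnezdilov} evaluates the entropy from the occupations $\langle a_{\bf p}^\dag a_{\bf p}\rangle$. The quench also creates of order $N^2$ coherences $\langle a_{\bf p}^\dag a_{\bf k}\rangle$, each of order $1/N$. Free evolution after decoupling rotates their phases but preserves the spectrum of the correlation matrix, so they still affect the von Neumann entropy. The importance of such correlations for entropy production was pointed out in Ref.~\cite{Ptaszynski}. For ${\cal T}=0.05$ and $\varepsilon_{\rm F}\tau=1$, Eq.~(\ref{Tstar}) gives $T^*\approx0.19\,\varepsilon_{\rm F}$, although at such couplings the crossover is broadened by the $O(g^2)$ term in Eq.~(\ref{SF}).

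The main physical conclusion of Ref.~\cite{Gnezdilov} survives below $T^*$. Let $0\le T_B<T_A\ll\varepsilon_{\rm F}$ and $L\gg1$. Each reservoir obeys Eq.~(\ref{SF}) at its own temperature, up to a relative correction $O(T_A/\varepsilon_{\rm F})$. Both therefore gain an entropy of order $g^2\min\{\varepsilon_{\rm F}/T_\alpha,L\}$. In contrast, the heat $\Delta Q=(\Delta E_B-\Delta E_A)/2$, evaluated by the golden rule, removes only $\Delta Q/T_A=O(g^2T_A/\varepsilon_{\rm F})$ from the hotter gas. On the scale of the Fermi time, the growth of correlations thus dominates heat transport at arbitrarily low temperatures.

{\it Conclusion.---} For a weak local quench, the entropy change of a thermal reservoir is fixed, up to $O(g^2)$, by the distribution of the energy it absorbs. One formula contains the first law, the zero-temperature logarithm, and the crossover between them, for any Hamiltonian and any size. It establishes $W\simeq TI$ for interacting reservoirs and shows that its range is set by the strength of the contact. Below that range, the mean energy no longer suffices, but the full energy statistics still give the leading entropy.

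The estimates require a bounded contact with small $g$, so they do not cover long times or macroscopic interfaces at fixed coupling. In the crossover region their relative accuracy is $O(1/L)$, and the two-qubit example shows that an improvement needs information beyond $\Gamma_\alpha$. At $T>0$ the mutual information also includes classical correlations, and we have not isolated its entangled part.

\appendix

\section{Derivation of the entropy formula}\label{app:main}

In this Appendix we prove Eq.~(\ref{main}). We write $\rho=\rho_A$ and first take $T_A>0$. For any positive matrix, let $S(X)=-\Tr X\ln X$. We use the operator monotonicity of the logarithm, the Golden--Thompson inequality $\Tr e^{X+Y}\le\Tr e^Xe^Y$, and Klein's inequality
\begin{equation}
\Tr X(\ln Y-\ln X)\le\Tr(Y-X),\qquad X,Y>0. \label{klein}
\end{equation}

\subsection{Decomposition of the final state}

Purify $\rho_B$ by a unit vector $|\Omega\rangle$ in a space ${\cal E}$. For a linear map $Z:{\cal H}_A\to{\cal H}_A\otimes{\cal E}$, define the norm
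\begin{equation}
|Z|=\inf\Big\{\sum_k\|a_k\|\,\|v_k\|:\ Z=\sum_ka_k\otimes|v_k\rangle\Big\}.
\end{equation}
Decompositions of this kind were used in Ref.~\cite{Kim} to control the Schmidt coefficients of pure states. Expanding the products gives
\begin{equation}
Z^\dag Z\le|Z|^2,\qquad\Tr_{\cal E}ZZ^\dag\le|Z|^2. \label{two}
\end{equation}
Let $Z_{mn}=\langle m|Z|n\rangle\in{\cal E}$. Let $\mu_Z$ be the measure with weight $\rho_n\|Z_{mn}\|^2$ at the point $x=\ln(\rho_n/\rho_m)=\beta_A(E_m-E_n)$. By Eq.~(\ref{two}),
\begin{equation}
\int d\mu_Z\le|Z|^2,\qquad\int e^{-x}d\mu_Z\le|Z|^2. \label{mass}
\end{equation}

The $k$th Dyson term of $U$ is an integral of product operators with total weight at most $g^k/k!$. Put
\begin{equation}
\kappa=e^g-1-g\le0.52g^2,\quad\delta=g+\kappa\le1.052g.
\end{equation}
The maps $Z_1=U_1|\Omega\rangle$ and $Z_2=(U-1-U_1)|\Omega\rangle$ then obey $|Z_1|\le g$ and $|Z_2|\le\kappa$. Equation~(\ref{mean}) gives $\langle\Omega|Z_1=0$. Hence $U|\Omega\rangle=K\otimes|\Omega\rangle+J$, where
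\begin{equation}
K=1+\langle\Omega|Z_2,\quad J=Z_1+(1-|\Omega\rangle\langle\Omega|)Z_2 .
\end{equation}
We have $\|K-1\|\le\kappa$, $|J|\le\delta$, $\langle\Omega|J=0$, and $K^\dag K+J^\dag J=1$. Up to free evolution, the final state of $A$ is
\begin{equation}
\rho'=\tilde\rho+\sigma,\quad\tilde\rho=K\rho K^\dag,\quad\sigma=\Tr_{\cal E}J\rho J^\dag ,
\end{equation}
with $p\equiv\Tr\sigma=\int d\mu_J\le\delta^2$.

\subsection{Mixing in the transitions}

The central estimate concerns the quantity
\begin{equation}
{\cal D}=\Tr(\rho+\sigma)[\ln(\rho+\sigma)-\ln\rho]-p .
\end{equation}
We claim that
\begin{equation}
-2\delta^2\le{\cal D}-\int\ln(1+\delta^2e^x)\,d\mu_J\le0. \label{core}
\end{equation}

{\it Upper bound.} Let $\sigma$ have eigenvalues $\sigma_i$ and eigenvectors $|i\rangle$, and put $c_{im}=|\langle i|m\rangle|^2$. These overlaps define the Nussbaum--Szko\l a distributions familiar from hypothesis testing \cite{NS,ChengLiu}. Following Audenaert \cite{Audenaert}, we combine the Golden--Thompson inequality with an integral representation, here
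\begin{equation}
\varphi(y)\equiv y\ln y=\int_0^\infty\!\big[e^{-ty}-1+y(1-e^{-t})\big]\frac{dt}{t^2}.
\end{equation}
Since $\Tr e^{-t(\rho+\sigma)}\le\sum c_{im}e^{-t(\rho_m+\sigma_i)}$, and the constant and linear terms agree, $\Tr\varphi(\rho+\sigma)\le\sum c_{im}\varphi(\rho_m+\sigma_i)$. Subtracting $\Tr(\rho+\sigma)\ln\rho+p$ and using $\rho_m\ln(1+\sigma_i/\rho_m)\le\sigma_i$, we find
\begin{align}
{\cal D}&\le\sum_{i,m}c_{im}\sigma_i\ln\Big(1+\frac{\sigma_i}{\rho_m}\Big)=\int_1^\infty\![p-h(s)]\frac{ds}{s},\nonumber\\
h(s)&=\sum_{i,m}c_{im}\frac{s\sigma_i\rho_m}{\sigma_i+s\rho_m}. \label{h}
\end{align}

We eliminate the unknown eigenvectors of $\sigma$ by a variational argument of the type used in Ref.~\cite{Kosaki}. Apply $ab/(a+b)=\min_z(a|1-z|^2+b|z|^2)$ to each matrix element $\langle m|Y|i\rangle$ of an operator $Y$ on $A$. With $\|\cdot\|_2$ the Hilbert--Schmidt norm, this gives
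\begin{equation}
h(s)=\min_Y\big\{\|(1-Y)\sigma^{1/2}\|_2^2+s\|\rho^{1/2}Y\|_2^2\big\}.
\end{equation}
The first term equals $\|(J-YJ)\rho^{1/2}\|_2^2$. By Eq.~(\ref{two}), the second is at least $s\delta^{-2}\|\rho^{1/2}YJ\|_2^2$. Replacing $YJ$ by an arbitrary map $Z$ can only lower the minimum. Minimizing over each $Z_{mn}$ separately yields
\begin{equation}
h(s)\ge\sum_{m,n}\|J_{mn}\|^2\frac{s\rho_n\rho_m}{\delta^2\rho_n+s\rho_m}
=\int\frac{s\,d\mu_J}{s+\delta^2e^x}.
\end{equation}
Inserting this into Eq.~(\ref{h}) and integrating over $s$ proves the upper bound.

{\it Lower bound.} The operator $\ln(\rho+\sigma)-\ln\rho$ is positive, so
\begin{equation}
{\cal D}\ge\Tr\sigma[\ln(\rho+\sigma)-\ln\rho]-p. \label{low}
\end{equation}
Write $\sigma=\sum_n\rho_n\sigma^{(n)}$ with $\sigma^{(n)}=\Tr_{\cal E}J|n\rangle\langle n|J^\dag$. Each $\sigma^{(n)}$ is supported within the support of $\sigma$, on which we take all inverse powers of $\sigma$. In the representation
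\begin{equation}
\ln(\rho+\sigma)-\ln\rho=\int_0^\infty\!\Big[\frac1{s+\rho}-\frac1{s+\rho+\sigma}\Big]ds
\end{equation}
the integrand is positive. For the $n$th term we keep only $s\le\delta^2\rho_n$ and use $(s+\rho+\sigma)^{-1}\le(s+\sigma)^{-1}$. The trace in Eq.~(\ref{low}) is then at least
\begin{equation}
\sum_n\rho_n\Tr\sigma^{(n)}\Big[\ln\Big(1+\frac{\delta^2\rho_n}{\rho}\Big)-\ln\Big(1+\frac{\delta^2\rho_n}{\sigma}\Big)\Big].
\end{equation}
The first part equals $\int\ln(1+\delta^2e^x)d\mu_J$. Since $\ln(1+z^2)\le z$ for $z\ge0$, the subtracted part is at most $\delta\Tr(\rho^{3/2}J^\dag\sigma^{-1/2}J)$.

For any decomposition $J=\sum_ka_k\otimes|v_k\rangle$,
\begin{align}
\Tr(\rho^{3/2}J^\dag\sigma^{-1/2}J)&=\sum_k\Tr(\rho\,a_k^\dag C_k),\nonumber\\
C_k&=\sigma^{-1/2}\langle v_k|J\rho^{1/2}.
\end{align}
Because $\langle v_k|J\rho J^\dag|v_k\rangle\le\|v_k\|^2\sigma$, we have $\|C_k\|\le\|v_k\|$. The sum is therefore at most $\sum_k\|a_k\|\|v_k\|$, and its infimum is $|J|\le\delta$. Together with $p\le\delta^2$, this proves Eq.~(\ref{core}).

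\subsection{Depletion of the initial state}

We next account for the difference between $\tilde\rho$ and $\rho$. For $X>0$ define
\begin{align}
G(X)&=S(X+\sigma)-S(X)\nonumber\\
&=-p-\int_0^1\Tr\sigma\ln(X+t\sigma)\,dt. \label{G}
\end{align}
Then $\Delta S_A=G(\tilde\rho)+S(\tilde\rho)-S(\rho)$ and $G(\rho)=-\Tr\sigma\ln\rho-p-{\cal D}$.

Let $\zeta=(K-1)\rho(K-1)^\dag$, so that $\Tr\zeta\le\kappa^2$. Let $(X,X')$ be either $(\rho,\tilde\rho)$ or $(\tilde\rho,\rho)$. The Cauchy--Schwarz inequality gives $X'\le(1+u)(X+\zeta/u)$ for every $u>0$. With $X_t=X+t\sigma\ge t\sigma$, it follows that
\begin{align}
\Tr\sigma&[\ln(X'+t\sigma)-\ln X_t]\nonumber\\
&\le pu+\Tr\sigma[\ln(X_t+\zeta/u)-\ln X_t]\nonumber\\
&\le pu+\kappa^2/(tu).
\end{align}
In the last step the bracket is a positive operator, so we may replace $\sigma$ by $X_t/t$ and apply Eq.~(\ref{klein}). Optimizing over $u$ and integrating over $t$ gives
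\begin{equation}
|G(\tilde\rho)-G(\rho)|\le4\kappa\sqrt p\le4\kappa\delta.
\end{equation}

The matrix $\tilde\rho$ has the same spectrum as $\rho^{1/2}K^\dag K\rho^{1/2}=\rho-\eta$, where $\eta=\rho^{1/2}J^\dag J\rho^{1/2}$. Here $0\le\eta\le\delta^2\rho$ and $\Tr\eta=p$. Thus
\begin{align}
S(\tilde\rho)-S(\rho)={}&\Tr\eta\ln\rho\nonumber\\
&+\Tr(\rho-\eta)[\ln\rho-\ln(\rho-\eta)].
\end{align}
By Eq.~(\ref{klein}), the last term is at most $p$. It is at least $(1-\delta^2)p$, as one sees by using $\rho-\eta\ge(1-\delta^2)\rho$ and then Eq.~(\ref{klein}) again. Finally, $\Tr(\eta-\sigma)\ln\rho=\int x\,d\mu_J$, so the terms that grow with the size cancel. We arrive at
\begin{equation}
-4\kappa\delta-\delta^4\le\Delta S_A-\!\int\! x\,d\mu_J+{\cal D}\le4\kappa\delta. \label{depl}
\end{equation}

\subsection{Collecting the errors}

Observe that $x-\ln(1+\delta^2e^x)=-\ln(e^{-x}+\delta^2)$ and
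\begin{equation}
0\le f(x)+\ln(e^{-x}+\delta^2)\le g^2+2\ln\frac\delta g\le1.14g.
\end{equation}
For $g\le1/10$ we have $4\kappa\delta\le2.19g^3$, $\delta^4\le0.13g^3$, and $\delta^2-g^2\le1.07g^3$. Equations~(\ref{core}) and (\ref{depl}) then give
\begin{equation}
-3.6g^3\le\Delta S_A-\!\int\! f\,d\mu_J\le2g^2+4.4g^3. \label{J}
\end{equation}

It remains to replace $\mu_J$. In the variable $x$, the measure $\Gamma_A$ is $\mu_{Z_1}$. The distribution $P_A$ agrees with $\mu_{Z_1+Z_2}$ except at $x=0$, where $f$ vanishes. For $x\ge0$ we have $|f|\le L+g^2$, and for $x<0$ we have $|f|\le|x|\le e^{-x-1}$. Since $L\ge4.6$, Eq.~(\ref{mass}) implies $\int|f|\,d\mu_Z\le1.09L|Z|^2$.

The integral $\int f\,d\mu_Z$ is a quadratic form in $Z$. For any $Z'$ with $|Z'|\le\kappa$, the Cauchy--Schwarz inequality therefore gives
\begin{align}
\Big|\int\! f\,d\mu_{Z_1+Z'}-\!\int\! f\,d\mu_{Z_1}\Big|&\le1.09L(2g\kappa+\kappa^2)\nonumber\\
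&\le1.17Lg^3.
\end{align}
Both $J$ and $Z_1+Z_2$ have the form $Z_1+Z'$. Passing from $\mu_J$ to $\Gamma_A$ or to $P_A$ thus costs at most $2.34Lg^3$. With $4.4g^3\le Lg^3$, Eq.~(\ref{J}) yields Eq.~(\ref{main}).

For $T_A=0$, let $\beta_A\to\infty$ at fixed size and fixed $\rho_B$. The entropies are continuous. Transitions with $\omega<0$ drop out, because their weight vanishes exponentially while $|f|\le\beta_A|\omega|$.

\section{Work and relative entropy}\label{app:work}

In this Appendix we derive Eqs.~(\ref{WI})--(\ref{deficit}). Duhamel's formula and Eq.~(\ref{local}) give $\|[H_A,U]\|\le g\Lambda$ and $\|[H_A,U_1]\|\le g\Lambda$. Hence
\begin{equation}
\int\omega^2dP_A\le g^2\Lambda^2,\qquad\int\omega^2d\Gamma_A\le g^2\Lambda^2. \label{second}
\end{equation}

Since $\Delta E_A=\int\omega\,dP_A$, Eqs.~(\ref{first}) and (\ref{main}) imply $D_A\le\int k(\beta_A\omega)\,dP_A+4Lg^3$, where
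\begin{equation}
k(x)=x-f(x)=\ln\frac{1+g^2e^x}{1+g^2}.
\end{equation}
We have $k\le0$ for $x\le0$, $k\le g$ for $0<x\le L/2$, and $k\le x\le2x^2/L$ for $x>L/2$. The probability of $\omega\ne0$ is at most $\delta^2$. Therefore
\begin{equation}
0\le D_A\le\frac{2g^2\beta_A^2\Lambda^2}{L}+5Lg^3 .
\end{equation}
Adding the same bound for $B$ and using $W-TI=T(D_A+D_B)$ proves Eq.~(\ref{WI}).

To obtain Eq.~(\ref{deficit}), regard $\psi=(Z_1+Z_2)\rho^{1/2}$ and $\psi_1=Z_1\rho^{1/2}$ as Hilbert--Schmidt vectors. Let $\hat\omega$ multiply their $mn$ components by $E_m-E_n$. Then $\|\psi-\psi_1\|_2\le\kappa$. By Eq.~(\ref{second}), both $\hat\omega\psi$ and $\hat\omega\psi_1$ have norm at most $g\Lambda$. Consequently,
\begin{align}
\Big|\Delta E_A-\!\int\!\omega\,d\Gamma_A\Big|&=|\langle\psi,\hat\omega\psi\rangle-\langle\psi_1,\hat\omega\psi_1\rangle|\nonumber\\
&\le2\kappa g\Lambda\le1.04\Lambda g^3. \label{energy}
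\end{align}
Combining this with Eq.~(\ref{min}) for both reservoirs gives Eq.~(\ref{deficit}).

For Eq.~(\ref{quartic}), we use that the relative entropy does not exceed the sandwiched R\'enyi divergence of order two \cite{Muller}:
\begin{align}
D_A&\le\ln\Tr(\rho^{-1/4}\rho'\rho^{-1/4})^2\nonumber\\
&\le\|\rho^{-1/4}(\rho'-\rho)\rho^{-1/4}\|_2^2 .
\end{align}
With $\tilde U=\rho^{-1/4}U\rho^{1/4}$, one has $\rho^{-1/4}\rho'\rho^{-1/4}=\Tr_B[\tilde U(\rho^{1/2}\otimes\rho_B)\tilde U^\dag]$. The term of order $k$ in $\tilde U$ and order $l$ in $\tilde U^\dag$ has Hilbert--Schmidt norm at most $(gM)^{k+l}/(k!\,l!)$. The zeroth-order term is $\rho^{1/2}$, and the first-order terms vanish by Eq.~(\ref{mean}). Summing over $k+l\ge2$ proves the claim.

\section{Energy statistics of the Fermi gas}\label{app:fermi}

In this Appendix we evaluate the general formulas for tunneling between free fermions. A phase rotation makes $\lambda$ positive. The field at the contact is $a(0)=(2\nu\varepsilon_{\rm F})^{1/2}c_A$, where $c_A$ is the normalized uniform superposition of all modes in the band, and similarly for $B$. In terms of Majorana operators, $c_\alpha=(\gamma_{\alpha1}+i\gamma_{\alpha2})/2$ and
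\begin{equation}
V=i\nu\varepsilon_{\rm F}\lambda\,(\gamma_{A1}\gamma_{B2}-\gamma_{A2}\gamma_{B1}).
\end{equation}
A Jordan--Wigner transformation turns each term into a tensor product of Hermitian unitaries. These are $A_j=i\gamma_{Aj}\Pi_A$, with $\Pi_A$ the parity of $A$, and a Majorana operator of $B$. The reduced states are the usual fermionic ones, because the total state commutes with the total parity.

The thermal averages of these odd operators vanish, which gives Eq.~(\ref{mean}). We may take $g=2\nu\varepsilon_{\rm F}\lambda\tau$, as in Eq.~(\ref{Tstar}). The norm $\|[H_A,A_j]\|$ is the root-mean-square energy of the modes, so $\Lambda=\varepsilon_{\rm F}$ suffices. Conjugation by $\rho_A^{1/4}$ multiplies each mode operator by $e^{\pm\beta_A\xi/4}$, so $M\le2e^{\beta_A\varepsilon_{\rm F}/4}=2g^{-1/(2\theta)}$. For $\theta>1$ we have $gM<1$, and Eq.~(\ref{quartic}) gives $D_A=O(g^{4-2/\theta})$.

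At first order, the contact creates a particle in one reservoir and a hole in the other. The two processes contribute equally. In the thermodynamic limit, for $|\omega|\le\varepsilon_{\rm F}$,
\begin{align}
\frac{d\Gamma_A}{d\omega}=\frac{g^2\,n_A(-\omega)}{2\varepsilon_{\rm F}^2}\int_{-\varepsilon_{\rm F}}^{\varepsilon_{\rm F}}\!\!d\omega'\,n_B(-\omega')\nonumber\\
\times\sinc^2\frac{(\omega+\omega')\tau}{2}, \label{GF}
\end{align}
where $n_\alpha(\omega)=(e^{\beta_\alpha\omega}+1)^{-1}$. The first moment of this measure is the golden-rule energy shift of Ref.~\cite{Gnezdilov}. Our bounds hold at every finite size, so they also hold for every limit point of $\Delta S_A$.

Replacing both Fermi functions by steps gives $d\Gamma_A=\frac12g^2w(y)dy$, with $y=\omega/\varepsilon_{\rm F}\in[0,1]$. In Eq.~(\ref{min}), the replacement of $n_A$ changes the integral by $O(g^2T_A/\varepsilon_{\rm F})$, since $|\min\{x,L\}|\le|x|$. The subsequent replacement of $n_B$ changes it by
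\begin{equation}
O\Big(g^2\,\frac{T_B}{\varepsilon_{\rm F}}\min\Big\{\frac{\varepsilon_{\rm F}}{T_A},L\Big\}\Big).
\end{equation}
This proves Eq.~(\ref{SF}) and its extension to unequal temperatures. For equal temperatures, the same replacements in Eq.~(\ref{energy}) give
\begin{equation}
W=g^2\varepsilon_{\rm F}\!\int_0^1\!y\,w(y)\,dy+O(g^2T+g^3\varepsilon_{\rm F}),
\end{equation}
and Eq.~(\ref{ratio}) follows.

Finally, the golden-rule heat is the double integral of the integrand in Eq.~(\ref{GF}), weighted by $(\omega'-\omega)/2$. It vanishes for step functions by symmetry. The difference between a Fermi function and the step is odd and decays exponentially, so the Sommerfeld expansion gives $\Delta Q=O(g^2T_A^2/\varepsilon_{\rm F})$ for $T_B\le T_A$.

\begin{thebibliography}{99}
\bibitem{Krinner} S. Krinner, T. Esslinger, and J.-P. Brantut, J. Phys.: Condens. Matter {\bf 29}, 343003 (2017).
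\bibitem{Cetina} M. Cetina {\it et al.}, Science {\bf 354}, 96 (2016).
\bibitem{Klich} I. Klich and L. Levitov, Phys. Rev. Lett. {\bf 102}, 100502 (2009).
\bibitem{Gnezdilov} N. V. Gnezdilov, A. I. Pavlov, V. Ohanesjan, Y. Cheipesh, and K. Schalm, {\it Ultrafast dynamics of cold Fermi gas after a local quench}, arXiv:2108.12031.
\bibitem{Ohanesjan} V. Ohanesjan, Y. Cheipesh, N. V. Gnezdilov, A. I. Pavlov, and K. Schalm, arXiv:2204.12411.
\bibitem{Almheiri} A. Almheiri, A. Milekhin, and B. Swingle, arXiv:1912.04912.
\bibitem{Blanco} D. D. Blanco, H. Casini, L.-Y. Hung, and R. C. Myers, J. High Energy Phys. 08 (2013) 060.
\bibitem{Dadras} P. Dadras, A. Kitaev, and P. Zhang, {\it Perturbative calculations of entanglement entropy}, arXiv:2011.09622.
\bibitem{Grace} M. R. Grace and S. Guha, {\it Perturbation theory for quantum information}, arXiv:2106.05533.
\bibitem{Bravyi} S. Bravyi, arXiv:0704.0964.
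\bibitem{Acoleyen} K. Van Acoleyen, M. Mari\"en, and F. Verstraete, arXiv:1304.5931.
\bibitem{Stottmeister} A. Stottmeister, arXiv:2609.39814.
\bibitem{ELV} M. Esposito, K. Lindenberg, and C. Van den Broeck, New J. Phys. {\bf 12}, 013013 (2010).
\bibitem{EHM} M. Esposito, U. Harbola, and S. Mukamel, Rev. Mod. Phys. {\bf 81}, 1665 (2009).
\bibitem{Ptaszynski} K. Ptaszy\'nski and M. Esposito, Phys. Rev. Lett. {\bf 123}, 200603 (2019).
\bibitem{Kim} D. Kim {\it et al.}, arXiv:2509.12014.
\bibitem{NS} M. Nussbaum and A. Szko\l a, Ann. Statist. {\bf 37}, 1040 (2009).
\bibitem{ChengLiu} H.-C. Cheng and P.-C. Liu, arXiv:2606.06246.
\bibitem{Audenaert} K. M. R. Audenaert, {\it Trace inequalities for completely monotone functions and Bernstein functions}, arXiv:1109.3057.
\bibitem{Kosaki} H. Kosaki, J. Operator Theory {\bf 16}, 335 (1986).
\bibitem{Muller} M. M\"uller-Lennert, F. Dupuis, O. Szehr, S. Fehr, and M. Tomamichel, J. Math. Phys. {\bf 54}, 122203 (2013).
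\end{thebibliography}

\end{document}
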